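\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathfrak k}
\newcommand{\tM}{\widetilde M}
\newcommand{\Pf}{\noindent{\em Proof: }}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}
\title{\bf TWISTED MOMENT MAPS AND LOCALLY CONFORMAL K\"AHLER MANIFOLDS WITH HOLOMORPHIC LEE FIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a strict locally conformal K\"ahler (l.c.K.) metric with holomorphic Lee field on a compact manifold has a positive potential, and that its Lee form has no zeros. In complex dimension at least three, the manifolds which carry such a metric are exactly the compact complex submanifolds of linear Hopf manifolds. These facts follow from a theorem on compact Lie algebras of holomorphic vector fields: a twisted moment map integrates to a group cocycle, and this cocycle is the coboundary of a potential whenever the moment map has no zeros. We also deduce that a compact strict l.c.K. manifold on which a complex reductive group has an open orbit admits an l.c.K. metric with potential.
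\end{abstract}

\begin{quote}
{\it Mathematics Subject Classification} (2020): 53C55, 53D20, 32M05, 32M12, 32U05.

{\it Key words and phrases}: locally conformal K\"ahler manifolds, Lee field, automorphic potentials, Hopf manifolds, twisted moment maps, cocycles, compact Lie algebras.
\end{quote}

\section{Introduction}

A locally conformal K\"ahler (l.c.K.) metric on a complex manifold $(M,J)$ is a Hermitian metric whose fundamental form satisfies $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$, the Lee form. The metric is strict if $\theta$ is not exact. The vector field $\theta^\sharp$ dual to $\theta$ is the Lee field. The pair $(\omega,\theta)$ is locally conformal symplectic (l.c.s.) and so defines a Jacobi structure $(\Lambda,E)$, in which $E$ is, up to sign, $J\theta^\sharp$.

Two classes of compact strict l.c.K. manifolds are well understood. The first consists of the Vaisman manifolds, for which $\theta$ is parallel. The second, which contains the first, consists of the manifolds with potential: the K\"ahler form of the universal covering is $dd^cF$, for a positive function $F$ which the deck transformations multiply by constants. Ornea and Verbitsky showed that in dimension $\geq3$ these manifolds embed in linear Hopf manifolds \cite{OV1} and deform to Vaisman manifolds \cite{OV2}.

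The Lee field of a Vaisman metric is holomorphic, and several papers examine what this property implies by itself on a compact manifold. A. Moroianu, S. Moroianu and Ornea \cite{MMO} proved that the metric is Vaisman if, in addition, it is Gauduchon or $\theta$ has constant length. They also gave non-Vaisman examples. Istrati \cite{Is2} obtained the Vaisman condition when $\omega=-dJ\theta+\theta\wedge J\theta$. Madani, Moroianu and Pilca \cite{MMP} described these metrics on manifolds of Vaisman type. They showed, moreover, that {\em if} the metric has a potential, of arbitrary sign, then it has a positive one which is invariant under $J\theta^\sharp$. Examples on Hopf surfaces which are not of Vaisman type are due to Belgun (see \cite{MMP}), and the Gauduchon case has recently been extended to almost complex structures \cite{ADL}. Each of these theorems needs a further hypothesis. To our knowledge, it has remained open whether a holomorphic Lee field forces the existence of a potential, and which compact complex manifolds carry such a metric.

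Our purpose is to settle this problem. We will prove that {\em every compact strict l.c.K. manifold with holomorphic Lee field has a potential}, given by an explicit integral, and that its Lee form vanishes nowhere. In dimension $\geq 3$, {\em a compact complex manifold carries such a metric if and only if it embeds in a linear Hopf manifold}. No assumption is made on the rank of the group of periods of $\theta$.

The method has a parallel in the work of Iglesias and Marrero on generalized Lie bialgebras \cite{IM}. They encode a Jacobi structure as a 1-cocycle for a representation twisted by a character, and they integrate it from the Lie algebra to the Lie group. When the Lie algebra is compact and the character is nontrivial, they show that the cocycle is a coboundary, and its primitive determines the whole structure. Our argument has a similar form, with the character given by the Lee class. The infinitesimal cocycle is now a twisted moment map, and its integral is the function of Kempf and Ness \cite{KN,Mu}. Since the character is nontrivial, this function is bounded below on almost every orbit. If the moment map has no zeros, its infimum gives a smooth primitive, which is the potential. The analytic tools are the minimum principle of Kiselman and Loeb \cite{Ki,Lo} and the theorem of Gauduchon \cite{Ga}. The use of K\"ahler potentials along complexified orbits goes back to Heinzner and Huckleberry \cite{HH}, among others. Torus actions which contain the flow of $E$ were studied, for l.c.s. manifolds, in \cite{BGP}.

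The contents are as follows. Section 2 collects the definitions and the known results that we need. In Section 3 we integrate a twisted moment map and prove the main result (Theorem \ref{main}). In Section 4 we apply it to the Lee field (Theorems \ref{lee} and \ref{class}). In Section 5 we apply it to reductive groups with an open orbit (Theorem \ref{red}), extending two theorems proved by Istrati for tori \cite{Is1,Is2}. Section 6 contains examples which show the role of the hypotheses. An Appendix gives a proof of the minimum principle in the form used here.

{\bf Notation:} $M$ will be a compact connected complex manifold of dimension $n\geq2$, $\tM$ its universal covering and $\Gamma$ the deck group. We write $\omega=g(J\cdot,\cdot)$ and $d^cu=-du\circ J$, and psh means plurisubharmonic. A real vector field is holomorphic if its flow preserves $J$. Vector fields and forms on $M$ are identified with their lifts to $\tM$.

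\section{Locally conformal K\"ahler manifolds and twisted moment maps}

\subsection{Locally conformal K\"ahler manifolds}

Let $(\omega,\theta)$ be a strict l.c.K. structure on $M$. On $\tM$ we have $\theta=d\sigma$, and $\Omega=e^{-\sigma}\omega$ is a K\"ahler form. There is a nontrivial character $\chi:\Gamma\to\R^{+}$ such that $\gamma^*\Omega=\chi(\gamma)\Omega$.

A function or a form $t$ on $\tM$ has {\em weight} $a$ if $\gamma^*t=\chi(\gamma)^at$ for all $\gamma\in\Gamma$. Thus $\Omega$ and $e^{-\sigma}$ have weight 1, and forms of weight 0 are forms on $M$. Since $\chi$ is nontrivial, {\em a constant function of nonzero weight is zero}. A {\em potential} is a smooth positive function $F$ of weight 1 with $\Omega=dd^cF$.

Gradients and scalar products on $\tM$ will refer to the K\"ahler metric. For functions $u$ and $v$ one has
\begin{equation}\label{grad}
n\,du\wedge d^cv\wedge\Omega^{n-1}=\langle\nabla u,\nabla v\rangle\,\Omega^n .
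\end{equation}

\begin{lemma}\label{p}
There is a smooth positive function $p$ of weight $-n$ such that the form $dd^cp\wedge\Omega^{n-1}$ is nonnegative and not identically zero.
\end{lemma}
\Pf By \cite{Ga}, some metric $\omega'$ conformal to $\omega$ satisfies $dd^c(\omega')^{n-1}=0$. Write $(\omega')^{n-1}=q\,\Omega^{n-1}$. Then $q$ is positive, $dd^cq\wedge\Omega^{n-1}=0$, and $q$ is not constant because it has weight $1-n$. Put $a=n/(n-1)$ and $p=q^a$. We obtain
$$dd^cp\wedge\Omega^{n-1}=a(a-1)q^{a-2}\,dq\wedge d^cq\wedge\Omega^{n-1},$$
and the result follows from (\ref{grad}).\QED

A {\em linear contraction} is an element $A\in GL(N,\C)$, $N\geq2$, whose eigenvalues have modulus less than 1. It defines the {\em linear Hopf manifold} $H_A=(\C^N\setminus\{0\})/\langle A\rangle$. The following results will only be used in Sections 4, 5 and 6 (see also the survey \cite{OV5}).

\begin{theorem}\label{known}
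\begin{itemize}
\item[{\it i)}] {\rm \cite{OV1}} Let $n\geq3$ and let $Y\to M$ be an infinite cyclic covering. Suppose that $Y$ has a smooth positive strictly psh function which a generator of the deck group multiplies by a constant different from 1. Then $Y$ embeds as a closed complex submanifold of some $\C^N\setminus\{0\}$ in such a way that a generator acts as a linear contraction $A$. In particular, $M$ embeds in $H_A$.
\item[{\it ii)}] {\rm \cite{OV1,OV4,OV5}} For each linear contraction $A$ there is a smooth positive strictly psh function $F$ on $\C^N\setminus\{0\}$ with $F\circ A=cF$, $c\neq1$. If $A$ is diagonalizable, $H_A$ and its compact complex submanifolds of dimension $\geq2$ admit Vaisman metrics. Otherwise, $H_A$ admits no Vaisman metric.
\item[{\it iii)}] {\rm \cite{OV2}} If $n\geq3$ and $M$ has an l.c.K. metric with potential, then a deformation of $M$ admits a Vaisman metric.
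\item[{\it iv)}] {\rm \cite{OV3,Is2}} If a circle acts holomorphically on a compact l.c.K. manifold $M$ and $\theta$ has nonzero integral on an orbit, then $M$ admits an l.c.K. metric with potential.
\end{itemize}
\end{theorem}

\begin{remark}\label{cyclic}
{\rm A potential $F$ always provides a covering as in {\it i)} which is a quotient of $\tM/\ker\chi$ (see \cite{OV5}). Indeed, $\Gamma/\ker\chi\cong\Z^r$. Choose smooth functions $u_1,\dots,u_r$ such that $u_j\circ\gamma-u_j$ is the $j$-th coordinate of $\gamma$ in $\Z^r$. Since $M$ is compact, $F\exp(\sum t_ju_j)$ is strictly psh for small $t\in\R^r$. It is enough to take $t$ such that the logarithm of the character of this function is nonzero and has rational values.}
\end{remark}

\subsection{Twisted moment maps}

Let $\kk$ be a compact Lie algebra, identified with its dual by an $ad$-invariant scalar product. Let $G$ be the simply connected complex Lie group with Lie algebra $\mathfrak g=\kk\oplus i\kk$, and let $K$ be the connected subgroup with Lie algebra $\kk$. For $\zeta=\xi+i\eta\in\mathfrak g$ we write ${\rm Im}\,\zeta=\eta$.

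Every $g\in G$ is uniquely $g=a\exp(i\xi)$ with $a\in K$ and $\xi\in\kk$, and we put $|g|=|\xi|$. This is the distance from $K$ to $Kg$ in the symmetric space $K\backslash G$, whose geodesics are the curves $r\mapsto K\exp(ir\eta)g$. Therefore,
\begin{equation}\label{tri}
|gh|\leq|g|+|h|.
\end{equation}

Suppose that $\kk$ acts on $M$ by holomorphic vector fields $\xi_M$, with $[\xi_M,\eta_M]=-[\xi,\eta]_M$, and put $(i\xi)_M=J\xi_M$. Since $M$ is compact, these fields define holomorphic actions of $G$ on $M$ and on $\tM$. The second one commutes with $\Gamma$.

\begin{definition}
A twisted moment map is a smooth map $\mu:\tM\to\kk$ of weight 1 whose components $\mu_\xi=\langle\mu,\xi\rangle$ satisfy $i(\xi_M)\Omega=d\mu_\xi$ or, equivalently,
\begin{equation}\label{mom}
\nabla\mu_\xi=J\xi_M .
\end{equation}
\end{definition}

On $M$, this says that $i(\xi_M)\omega=du-u\theta$ for the function $u=e^\sigma\mu_\xi$. In other words, $\xi_M$ is a Hamiltonian vector field of the Jacobi structure.

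If two vector fields $X$ and $Y$ preserve $\Omega$, then
\begin{equation}\label{br}
i([X,Y])\Omega=d(\Omega(Y,X)).
\end{equation}
Hence $\xi_M(\mu_\eta)+\mu_{[\xi,\eta]}=\Omega(\eta_M,\xi_M)+\mu_{[\xi,\eta]}$ is constant. It has weight 1, and so
\begin{equation}\label{equiv}
\xi_M(\mu_\eta)=-\mu_{[\xi,\eta]}.
\end{equation}

\section{Twisted moment maps and cocycles on complex Lie groups}

In this Section, $(\omega,\theta)$ is a strict l.c.K. structure on $M$ and $\mu$ is a twisted moment map for $\kk$.

\subsection{Integration of a twisted moment map}

The next construction is standard in K\"ahler geometry (see \cite{Mu}). We include the proof because we need the equality (\ref{ddk}) in both variables.

\begin{proposition}\label{cocycle}
There is a unique smooth function $\kappa:G\times\tM\to\R$ such that $\kappa(e,x)=0$ and
\begin{equation}\label{dk}
\frac{d}{dr}\kappa(\exp(r\zeta)g,x)=\mu_{{\rm Im}\,\zeta}(\exp(r\zeta)gx),\qquad\zeta\in\mathfrak g .
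\end{equation}
It has weight 1 in $x$, it satisfies $\kappa(ag,x)=\kappa(g,x)$ for $a\in K$, and
\begin{equation}\label{coc}
\kappa(hg,x)=\kappa(h,gx)+\kappa(g,x).
\end{equation}
Moreover, if $\alpha(g,x)=gx$ and $\pi(g,x)=x$, then
\begin{equation}\label{ddk}
dd^c\kappa=\alpha^*\Omega-\pi^*\Omega .
\end{equation}
\end{proposition}
\Pf Fix $x$. Let $\lambda$ be the 1-form on $G$ whose value at $g$, on the right invariant field generated by $\zeta$, is $\mu_{{\rm Im}\,\zeta}(gx)$. On two such fields, $d\lambda$ is the value at $gx$ of
$$\zeta_M(\mu_{{\rm Im}\,\zeta'})-\zeta'_M(\mu_{{\rm Im}\,\zeta})+\mu_{{\rm Im}[\zeta,\zeta']}.$$
This is clearly zero for $\zeta,\zeta'\in\kk$. It is zero for $\zeta\in\kk$ and $\zeta'\in i\kk$ by (\ref{equiv}), and for $\zeta,\zeta'\in i\kk$ by (\ref{mom}). Thus $\lambda$ has a unique primitive $\kappa(\cdot,x)$ which vanishes at $e$.

The weight and the $K$-invariance follow from (\ref{dk}). The two sides of (\ref{coc}) have the same differential in $h$ and agree at $h=e$.

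Now, let $\Omega=dd^c\Phi$ near a point $x_0$. For $\xi\in\kk$, Cartan's formula gives
$$d^c(\xi_M\Phi)={\cal L}_{\xi_M}d^c\Phi=d\big(\mu_\xi-(J\xi_M)\Phi\big).$$
So $P_\xi=\xi_M\Phi+i(\mu_\xi-(J\xi_M)\Phi)$ is holomorphic. If we extend $P$ to $\mathfrak g$ by complex linearity, then ${\rm Re}\,P_\zeta=\zeta_M\Phi-\mu_{{\rm Im}\,\zeta}$. Consequently, for $(\zeta,x)$ near $(0,x_0)$,
$$\Phi(\exp(\zeta)x)-\Phi(x)-\kappa(\exp\zeta,x)={\rm Re}\int_0^1P_\zeta(\exp(r\zeta)x)\,dr ,$$
which is pluriharmonic in $(\zeta,x)$. This proves (\ref{ddk}) near $\{e\}\times\tM$. Since $M$ is compact and both sides have weight 1, it holds on $V\times\tM$ for a neighbourhood $V$ of $e$. Using (\ref{coc}), it extends to $V^m\times\tM$ for every $m$, and hence to $G\times\tM$.\QED

\subsection{The primitive of the cocycle}

For $s\geq0$ we define
\begin{equation}\label{defF}
F_s(x)=-\min_{|g|\leq s}\kappa(g,x),\qquad F(x)=-\inf_{g\in G}\kappa(g,x)\in[0,+\infty].
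\end{equation}
These functions have weight 1, $F_0=0$, and $F_s$ increases to $F$. Since $F_s(x)=-\min_{|\xi|\leq1}\kappa(\exp(is\xi),x)$, the function $(s,x)\mapsto F_s(x)$ is locally Lipschitz. From (\ref{coc}) we get
\begin{equation}\label{cob}
F(gx)=F(x)+\kappa(g,x).
\end{equation}
By (\ref{mom}) and (\ref{dk}), $r\mapsto\kappa(\exp(ir\xi),x)$ is convex, with derivative $\mu_\xi(x)$ at $r=0$. Therefore,
\begin{equation}\label{zero}
F(x)=0\quad\mbox{if and only if}\quad\mu(x)=0 .
\end{equation}

The next result depends on the fact that $\chi$ is nontrivial.

\begin{proposition}\label{finite}
The function $F$ is locally integrable. If $\Omega=dd^c\Phi$ on an open set, then $\Phi-F_s$ and $\Phi-F$ are psh there. In particular, $\Omega-dd^cF_s$ and $T=\Omega-dd^cF$ are closed positive currents.
\end{proposition}
\Pf By (\ref{ddk}), the function $\Phi(x)+\kappa(g,x)$ is psh in $(g,x)$. It is also $K$-invariant. Thus $\Phi-F_s$ is psh (see Proposition \ref{minimum} in the Appendix).

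These functions decrease as $s$ grows, and $\tM$ is connected. So either $F\equiv+\infty$, or all the functions $\Phi-F$ are psh and locally integrable. If $p$ is the function of Lemma \ref{p}, integration by parts on $M$ gives
$$\int_MF_s\,dd^cp\wedge\Omega^{n-1}=\int_Mp\,dd^cF_s\wedge\Omega^{n-1}\leq\int_Mp\,\Omega^n .$$
By monotone convergence, $F\equiv+\infty$ is impossible.\QED

We can now prove the main result.

\begin{theorem}\label{main}
Let $M$ be a compact strict l.c.K. manifold. Suppose that a compact Lie algebra $\kk$ acts on $M$ by holomorphic vector fields, with a twisted moment map $\mu$ which has no zeros. Then the function $F$ given by (\ref{defF}) is smooth and is a potential of the given metric. Moreover,
\begin{equation}\label{inf}
\xi_M(F)=0,\qquad (J\xi_M)(F)=\mu_\xi,\qquad\mbox{for all }\xi\in\kk .
\end{equation}
\end{theorem}
\Pf The function $f=|\mu|$ is smooth, positive and of weight 1. From (\ref{mom}),
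\begin{equation}\label{gradf}
(\nabla f)(x)=(J\eta_M)(x),\qquad\mbox{with }\eta=\mu(x)/f(x).
\end{equation}

First, we will obtain a differential inequality for $F_s$. Fix $(s,x)$, take $\eta$ as in (\ref{gradf}), and choose $g$ with $|g|\leq s$ and $\kappa(g,x)=-F_s(x)$. For $r>0$, the element $g'=g\exp(-ir\eta)$ satisfies $|g'|\leq s+r$, by (\ref{tri}). Using (\ref{coc}), we deduce that
$$F_{s+r}(\exp(ir\eta)x)\geq-\kappa(g',\exp(ir\eta)x)=F_s(x)+\kappa(\exp(ir\eta),x).$$
Differentiate at $r=0$ and use $\mu_\eta(x)=f(x)$. At every point where $(s,x)\mapsto F_s(x)$ is differentiable, and thus almost everywhere, we get
\begin{equation}\label{HJ}
\frac{\partial F_s}{\partial s}+\langle\nabla f,\nabla F_s\rangle\geq f .
\end{equation}

Next, we consider the mass
$$m(s)=\int_Mf^{-n}\,(\Omega-dd^cF_s)\wedge\Omega^{n-1}.$$
It is nonnegative by Proposition \ref{finite}. The form $f^{-n}d^cF_s\wedge\Omega^{n-1}$ has weight 0. So Stokes' theorem and (\ref{grad}) give
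$$m(s)=\int_Mf^{-n-1}\big(f-\langle\nabla f,\nabla F_s\rangle\big)\,\Omega^n .$$
From (\ref{HJ}) and Fubini's theorem it follows that, for every $S>0$,
\begin{equation}\label{bound}
\int_0^Sm(s)\,ds\leq\int_Mf^{-n-1}F_S\,\Omega^n\leq\int_Mf^{-n-1}F\,\Omega^n .
\end{equation}
The last integral is finite, again by Proposition \ref{finite}.

On the other hand, $F_s\to F$ in $L^1_{\rm loc}$. Therefore $m(s)$ converges to $\int_Mf^{-n}T\wedge\Omega^{n-1}$ as $s\to\infty$. By (\ref{bound}) this limit is zero and, since $T$ is positive, $T=0$.

Consequently, the psh functions $\Phi-F$ are pluriharmonic. Hence $F$ is finite and smooth everywhere, and $dd^cF=\Omega$. It is positive by (\ref{zero}). Finally, (\ref{inf}) is the derivative of (\ref{cob}) at $g=e$.\QED

\begin{remark}
{\rm The equality (\ref{cob}) says that $\kappa$ is the coboundary of $F$ in the representation of $G$ on functions of weight 1. This is the counterpart of the result in Section 6 of \cite{IM}. As there, the untwisted case behaves differently: on a compact K\"ahler manifold a Hamiltonian can be made positive by adding a constant, and there is no global potential.}
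\end{remark}

\section{Locally conformal K\"ahler manifolds with holomorphic Lee field}

First, we will describe the metrics.

\begin{theorem}\label{lee}
Let $(M,\omega,\theta)$ be a compact strict l.c.K. manifold of dimension $n\geq2$. The following conditions are equivalent:
\begin{itemize}
\item[{\it i)}] The Lee field $\theta^\sharp$ is holomorphic.
\item[{\it ii)}] There are a potential $F$ and a holomorphic vector field $U$ on $M$ such that $(JU)(F)=0$, $U(F)>0$ and
\begin{equation}\label{form}
\omega=\frac{dd^cF}{U(F)} .
\end{equation}
\end{itemize}
In this case $U=-\theta^\sharp$ and $\theta$ has no zeros. Moreover, if $\varphi_r$ is the flow of $\theta^\sharp$, one can take
\begin{equation}\label{explicit}
F=\int_0^\infty e^{-\sigma\circ\varphi_r}\,dr .
\end{equation}
\end{theorem}
\Pf Put $f=e^{-\sigma}$. The K\"ahler metric is $fg$, so $\nabla f=-\theta^\sharp$.

Assume {\it i)} and let $U=-\theta^\sharp$. Let $\kk=\R\xi$ act by $\xi_M=-JU$. By (\ref{mom}), $\mu_\xi=f$ defines a twisted moment map without zeros. Theorem \ref{main} gives a potential $F$ with $(JU)(F)=0$ and $U(F)=f$. This proves {\it ii)}.

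Since $U(F)>0$, the field $U$ has no zeros, and neither does $\theta$. In addition, $\kappa(\exp(it\xi),x)=\int_0^tf(\varphi_{-r}(x))\,dr$ is increasing in $t$. Letting $t\to-\infty$, we obtain (\ref{explicit}).

Conversely, assume {\it ii)}. Then $U(F)=f$, by (\ref{form}). The holomorphic field $-JU$ preserves $F$, and thus it preserves $d^cF$. Cartan's formula gives $i(-JU)\Omega=d(U(F))=df$. Therefore $U=\nabla f=-\theta^\sharp$.\QED

\begin{corollary}\label{top}
Let $M$ be a compact strict l.c.K. manifold with holomorphic Lee field. Then $M$ fibers smoothly over a circle and contains no rational curve. If $n\geq3$, it is diffeomorphic to a Vaisman manifold.
\end{corollary}
\Pf The form $\theta$ is closed and has no zeros, so the first assertion is Tischler's theorem \cite{Ti}. A nonconstant holomorphic map $\C P^1\to M$ would lift to $\tM$, where the K\"ahler form is exact, and this is impossible. The last assertion follows from Theorem \ref{known} {\it iii)}.\QED

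Now, we will describe the underlying complex manifolds.

\begin{theorem}\label{class}
For a compact connected complex manifold $M$ of dimension $n\geq3$, the following conditions are equivalent:
\begin{itemize}
\item[{\it i)}] $M$ admits a strict l.c.K. metric with holomorphic Lee field.
\item[{\it ii)}] $M$ admits a strict l.c.K. metric and a holomorphic action of a compact Lie algebra with a twisted moment map without zeros.
\item[{\it iii)}] $M$ admits an l.c.K. metric with potential.
\item[{\it iv)}] $M$ embeds holomorphically in a linear Hopf manifold.
\end{itemize}
For $n=2$, the implications {\it iv)} $\Rightarrow$ {\it i)} $\Rightarrow$ {\it ii)} $\Rightarrow$ {\it iii)} remain true.
\end{theorem}
\Pf We have seen {\it i)} $\Rightarrow$ {\it ii)} in the proof of Theorem \ref{lee}. The implication {\it ii)} $\Rightarrow$ {\it iii)} is Theorem \ref{main}, and {\it iii)} $\Rightarrow$ {\it iv)} follows from Remark \ref{cyclic} and Theorem \ref{known} {\it i)}.

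Suppose that $M\subset H_A$ and let $Y$ be its preimage in $\C^N\setminus\{0\}$. Let $\lambda_j$ be the eigenvalues of $A$, and let $D$ be the operator which is equal to $-\log|\lambda_j|>0$ on the generalized eigenspace of $\lambda_j$. It commutes with $A$.

We will see that the field $U(z)=Dz$ is tangent to $Y$, by a Zariski closure argument as in \cite{OV2}. The Zariski closure $\cal A$ of $\langle A\rangle$ contains the semisimple part of $A$. A relation $\prod\lambda_j^{m_j}=1$ with $m_j\in\Z$ implies $\sum m_j\log|\lambda_j|=0$. Hence $e^{tD}\in{\cal A}$ for all $t\in\C$.

By the Remmert--Stein theorem, $Y\cup\{0\}$ is analytic. Let $I$ be its ideal in the local ring $({\cal O}_0,\mathfrak m)$ of $\C^N$. The subspace $(I+\mathfrak m^k)/\mathfrak m^k$ of the finite-dimensional space ${\cal O}_0/\mathfrak m^k$ is invariant under $A$, and so under $\cal A$. By Krull's intersection theorem, $I$ is $\cal A$-invariant. Therefore $U$ is tangent to $Y$ near the origin and, being $A$-invariant, it is tangent everywhere.

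Take $F$ as in Theorem \ref{known} {\it ii)}. The closure of $\{e^{itD}:t\in\R\}$ is a compact group which commutes with $A$. Averaging over it, we may assume that $(JU)(F)=0$. For $z\neq0$, the function $t\mapsto F(e^{tD}z)$ is then strictly subharmonic on $\C$ and depends only on ${\rm Re}\,t$. Thus it is strictly convex on $\R$. It is bounded above as $t\to-\infty$, because a psh function extends across a point of $\C^N$ when $N\geq2$. So its derivative is positive, that is, $U(F)>0$.

The formula (\ref{form}) now defines an l.c.K. metric on $M$. It is strict. Otherwise the components of $Y$ would project bijectively onto $M$, and they would be compact submanifolds of $\C^N$. By Theorem \ref{lee}, its Lee field is holomorphic.\QED

\section{Reductive groups with an open orbit}

In this Section we will use Theorem \ref{main} for nonabelian Lie algebras. Let $M$ be a compact strict l.c.K. manifold. Suppose that a connected complex reductive group acts holomorphically on $M$ with an open orbit. Let $K_0$ be a maximal compact subgroup, $\kk$ its Lie algebra, and $G$ and $K$ the groups of Section 2.2.

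The average of $\theta$ over $K_0$ is cohomologous to $\theta$. After a conformal change $\theta$ is invariant and then, averaging $\omega$, we may assume that the l.c.K. structure is $K_0$-invariant. The functions $\theta(\xi_M)$ are now constant, and ${\cal L}_{\xi_M}\Omega=-\theta(\xi_M)\Omega$. We say that the action is {\em horizontal} if all these constants are zero. This means that the Lee class vanishes on the orbits of $K_0$. It always holds if $\kk$ is semisimple, since $\theta$ is closed.

Let $O\subset\tM$ be the set where the fields $\zeta_M$, $\zeta\in\mathfrak g$, span the tangent space. It is $\Gamma$-invariant and its complement is a proper analytic subset. Thus $O$ is dense and connected, and it is a single orbit of $G$.

\begin{lemma}\label{exists}
If the action is horizontal, it has a twisted moment map.
\end{lemma}
\Pf Write $\kk=\mathfrak s\oplus\mathfrak z$, where $\mathfrak s=[\kk,\kk]$ and $\mathfrak z$ is the center. By (\ref{br}), $\mathfrak s$ has a twisted moment map. Let $F'$ be the corresponding function (\ref{defF}), for the group $[G,G]$.

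For $\xi\in\mathfrak z$, choose a primitive $\mu_\xi$ of $i(\xi_M)\Omega$, linearly in $\xi$. The proof of (\ref{equiv}) only uses the weight of $\mu_{[\xi,\eta]}$. So (\ref{equiv}) holds on $\kk$, and the first part of the proof of Proposition \ref{cocycle} gives a function $\kappa$ on $G\times\tM$ which satisfies (\ref{dk}) and (\ref{coc}).

Fix $\xi\in\mathfrak z$. The functions $c(\gamma)=\mu_\xi\circ\gamma-\chi(\gamma)\mu_\xi$ are constant, and
\begin{equation}\label{cc}
c(\gamma\delta)=c(\gamma)+\chi(\gamma)c(\delta).
\end{equation}
We will show that $c$ vanishes on $[\Gamma,\Gamma]$. Put $z=\exp(i\xi)$. By Proposition \ref{finite}, there is $x\in O$ such that $F'(x)$ and $F'(zx)$ are finite. Let $\gamma\in[\Gamma,\Gamma]$. Since $\Gamma$ preserves the orbit $O$ and commutes with $G$, we have $\gamma x=gx$ for some $g\in[G,G]$. Then also $\gamma zx=gzx$. As $\chi(\gamma)=1$, the equality (\ref{cob}) for $F'$ gives $\kappa(g,x)=\kappa(g,zx)=0$. From (\ref{dk}), (\ref{coc}) and $zg=gz$, we conclude that
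$$c(\gamma)=\kappa(z,gx)-\kappa(z,x)=\kappa(g,zx)-\kappa(g,x)=0 .$$

Now we use the central element argument of \cite{IM}, in the abelian group $\Gamma/[\Gamma,\Gamma]$. Choose $\delta$ with $\chi(\delta)\neq1$ and put $b=c(\delta)/(\chi(\delta)-1)$. The equality $c(\gamma\delta)=c(\delta\gamma)$ and (\ref{cc}) give $c(\gamma)=(\chi(\gamma)-1)b$. Therefore $\mu_\xi+b$ has weight 1.\QED

\begin{proposition}\label{nozero}
If the action is horizontal, its twisted moment map has no zeros.
\end{proposition}
\Pf By Proposition \ref{finite} and (\ref{cob}), $F$ is finite and smooth on $O$. Using (\ref{ddk}), we see that $dd^cF=\Omega$ on $O$. So the closed positive current $T$ is supported on the analytic set $\tM\setminus O$. By the support theorem and the Lelong--Poincar\'e formula (see \cite{De}, Chapter III), we can write locally
$$\Phi-F=u+\sum_ja_j\log|h_j|,$$
where $u$ is pluriharmonic, the sum is finite, $a_j>0$ and the $h_j$ are holomorphic. In particular, $F$ is continuous near every point at which it is finite.

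The function $f=e^{-\sigma}$ is $K$-invariant. For small $\varepsilon>0$, the form $\Omega'=\Omega-\varepsilon\,dd^cf$ is a K\"ahler form of weight 1. It has the twisted moment map $\mu'_\xi=\mu_\xi-\varepsilon(J\xi_M)(f)$. From (\ref{dk}) and (\ref{cob}), the cocycle of $\mu'$ is
$$\kappa'(g,x)=(F-\varepsilon f)(gx)-(F-\varepsilon f)(x),\qquad x\in O .$$
Proposition \ref{finite}, applied to $\Omega'$, shows that $\kappa'(\cdot,x)$ is bounded below for some $x\in O$. Hence $\inf_O(F-\varepsilon f)$ is finite. This number does not change when it is multiplied by $\chi(\gamma)$, so it is zero. Thus $F\geq\varepsilon f$ on $O$.

If $\mu(x_0)=0$, then $F(x_0)=0$ by (\ref{zero}), and $F$ is continuous near $x_0$. Since $O$ is dense, we get $0\geq\varepsilon f(x_0)$, which is a contradiction.\QED

\begin{theorem}\label{red}
Let $M$ be a compact strict l.c.K. manifold on which a connected complex reductive group acts holomorphically with an open orbit. Then:
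\begin{itemize}
\item[{\it i)}] $M$ admits an l.c.K. metric with potential. If $n\geq3$, it embeds in a linear Hopf manifold.
\item[{\it ii)}] If $n\geq3$, the action is horizontal and a Borel subgroup has an open orbit, then $M$ admits a Vaisman metric.
\end{itemize}
\end{theorem}
\Pf {\it i)} If the action is not horizontal, then $\theta(\xi_M)\neq0$ for the generator $\xi$ of some circle in $K_0$, and we apply Theorem \ref{known} {\it iv)}. If it is horizontal, we apply Lemma \ref{exists}, Proposition \ref{nozero} and Theorem \ref{main}. The embedding follows from Theorem \ref{class}.

{\it ii)} We have just seen that the invariant metric has a potential. Let $Y\subset\C^N\setminus\{0\}$ and $A$ be given by Remark \ref{cyclic} and Theorem \ref{known} {\it i)}. We may assume that $Y$ spans $\C^N$. The kernel of $K\to K_0$ acts on $\tM$ by deck transformations which preserve $\Omega$, that is, by elements of $\ker\chi$. Consequently $K_0$ acts on $Y$, and it commutes with $A$.

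Let $P$ be the characteristic polynomial of $A$. Let $W$ be the space of holomorphic functions $u$ on $Y$ such that $P(A^*)u=0$, where $A^*u=u\circ A$. The map $u\mapsto(u,u\circ A,\dots,u\circ A^{N-1})$ embeds $W$ in the space of holomorphic sections of a flat vector bundle over $M$. So $W$ is a finite-dimensional $K_0$-module.

The quotient of two highest weight vectors of $W$ with the same weight is constant on the open orbit of a Borel subgroup, and therefore on $Y$. Hence the irreducible summands of $W$ are pairwise nonisomorphic. By Schur's lemma, $A^*$ is diagonalizable on $W$. Since $W$ contains the dual space of $\C^N$, the operator $A$ is diagonalizable. We finish using Theorem \ref{known} {\it ii)}.\QED

\begin{remark}
{\rm When $K_0$ is a torus, {\it i)} and {\it ii)} were proved by Istrati in \cite{Is2} and \cite{Is1}, respectively. Her results also cover the case $n=2$ of {\it ii)}.}
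\end{remark}

\section{Examples}

{\bf 1.-} {\em The potential cannot be replaced by a Vaisman metric.} Let $A$ be a linear contraction of $\C^n$ which is not diagonalizable. By Theorem \ref{class}, $H_A$ has a strict l.c.K. metric with holomorphic Lee field. However, it has no Vaisman metric (see Theorem \ref{known} {\it ii)}).

{\bf 2.-} {\em The zeros of $\mu$ and the reductive hypothesis matter.} Let $M$ be the blow-up of $(\C^n\setminus\{0\})/\langle\frac12 Id\rangle$ at the class of a vector $v$. It is a strict l.c.K. manifold (see \cite{OV5}). It contains rational curves, so no l.c.K. metric on it has a potential.

The stabilizer of $v$ in $GL(n,\C)$ acts on $M$ with an open orbit. Thus Theorem \ref{red} is false for nonreductive groups. If $n\geq3$, the semisimple subgroup $SU(n-1)$ has a twisted moment map for an invariant metric, by (\ref{br}). Thus the hypothesis on the zeros of $\mu$ cannot be removed from Theorem \ref{main}.

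{\bf 3.-} {\em The integrability of $J$ is needed in Theorem \ref{main}.} Consider the solvable Lie algebra whose dual has a basis $\{e^1,e^2,e^3,e^4,\eta,\theta\}$ with
$$de^j=\tfrac12(-1)^{j+1}\,\theta\wedge e^j,\qquad d\eta=e^1\wedge e^2+e^3\wedge e^4,\qquad d\theta=0 .$$
Its simply connected group is a semidirect product of $\R$ and the Heisenberg group of dimension 5. For $e^{t/2}=(3+\sqrt5)/2$, the matrix ${\rm diag}(e^{t/2},e^{-t/2})$ is conjugate in $SL(2,\R)$ to an integral matrix. So $t$ preserves a lattice of the Heisenberg group, and we obtain a compact quotient $S$.

The form
$$\omega=d\eta-\theta\wedge\eta+e^1\wedge e^3$$
is an l.c.s. form on $S$, with nonexact Lee form $\theta$. If $Z$ is the vector dual to $\eta$, then $i(-Z)\omega=-\theta$. Hence $e^{-\sigma}$ is a twisted moment map without zeros for $-Z$. Since $Z$ is central, it preserves every left invariant almost complex structure compatible with $\omega$.

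A potential would give $\omega=d\beta-\theta\wedge\beta$ for a 1-form $\beta$ on $S$. But $\Xi=e^2\wedge e^4\wedge\theta\wedge\eta$ satisfies $d\Xi=0$ and $\theta\wedge\Xi=0$, while $\int_S\omega\wedge\Xi\neq0$. By Stokes' theorem, there is no such $\beta$.

\appendix
\section{The minimum principle}

We keep the notation of Section 2.2. The following result is a form of the minimum principle of Kiselman \cite{Ki} and Loeb \cite{Lo}. We will use the fact that $g\mapsto|g|^2$ is smooth and strictly psh on $G$. Up to a constant factor, it is the potential of the standard K\"ahler structure of $T^*K\cong G$ (see \cite{Ha}).

\begin{proposition}\label{minimum}
Let $B$ be an open subset of $\C^n$. Let $u$ be a smooth psh function on $G\times B$ such that $u(ag,x)=u(g,x)$ for $a\in K$. Then, for each $s\geq0$, the function $v(x)=\min_{|g|\leq s}u(g,x)$ is psh.
\end{proposition}
\Pf We may assume that $s>0$. For $\varepsilon>0$ and $|g|<s$, put
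$$u_\varepsilon(g,x)=u(g,x)-\varepsilon\log(s^2-|g|^2),\qquad v_\varepsilon(x)=\min_{|g|<s}u_\varepsilon(g,x).$$
Then $v_\varepsilon\to v$ locally uniformly as $\varepsilon\to0$. So it is enough to prove that $v_\varepsilon$ is psh.

For $\eta\in\kk\setminus\{0\}$, the function $t\mapsto u_\varepsilon(\exp(t\eta)g,x)$ of the complex variable $t$ is strictly subharmonic and does not depend on ${\rm Re}\,t$. Thus $u_\varepsilon(\cdot,x)$ has positive second derivative along the geodesics of $K\backslash G$. It tends to $+\infty$ at the boundary of the convex ball of radius $s$. Therefore it has a unique minimum point in this ball, which is nondegenerate and depends smoothly on $x$. In particular, $v_\varepsilon$ is smooth.

Take a point of $B$, which we may assume to be $0$, and let $g_0$ be a minimum point of $u_\varepsilon(\cdot,0)$. Let $Q(\eta,x)$ be the Taylor polynomial of order two, at $(0,0)$, of
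$$w(\eta,x)=u_\varepsilon(\exp(i\eta)g_0,x).$$
For small $\zeta\in\mathfrak g$ we have $\exp\zeta\in K\exp(i\eta)$, with $\eta={\rm Im}\,\zeta+O(|\zeta|^2)$. Since $\partial w/\partial\eta$ vanishes at $(0,0)$, the Taylor polynomial of order two of $u_\varepsilon(\exp(\zeta)g_0,x)$ is $Q({\rm Im}\,\zeta,x)$. Consequently, $Q({\rm Im}\,\zeta,x)$ is psh in $(\zeta,x)$.

The minimum of $Q(\cdot,x)$ is attained at $\eta=\ell(x)$, for a real linear map $\ell$. The Taylor polynomial of order two of $v_\varepsilon$ at $0$ is $Q(\ell(x),x)$. Finally, $\ell={\rm Im}\,L$, where $L(x)=\ell(ix)+i\ell(x)$ is complex linear. Hence $Q(\ell(x),x)$ is psh, and $dd^cv_\varepsilon\geq0$ at $0$.\QED

\end{document}
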